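# State-independent Importance Sampling for Multidimensional Recursions and Multi-server Queues with General Increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct importance sampling estimators for three kinds of rare events driven by i.i.d. random vectors: 1) finite-horizon events for multidimensional stochastic recursions, 2) large stationary delays in the $GI/GI/c$ queue, and 3) events defined by arbitrary Hölder functionals of the infinite path. Existing efficient methods rest on the asymptotics of a particular class of tails. We assume only a finite moment of order greater than one. For the first two problems we obtain vanishing relative error after a set-up whose cost is polylogarithmic in the size of the problem and in the reciprocal of the probability. The set-up also yields a deterministic approximation with vanishing relative error. For the third problem, one fixed state-independent change of measure is weakly efficient for all such events, and no black-box algorithm can have polylogarithmic cost. The positive results hold outside a small set of exceptional levels.

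## 1. Introduction

In this paper we construct provably efficient estimators for rare events in multidimensional systems, without placing the input in any particular class of tails. Let $X,X_1,X_2,\ldots$ be i.i.d. vectors in $[0,\infty)^d$ with law $F$. Signed increments are covered by splitting them into positive and negative parts. We write $|\cdot|$ for the $\ell^1$ norm and make one standing assumption.

**Assumption 1.** $\mathbb E|X|^{1+\gamma}<\infty$ for some $\gamma\in(0,1]$.

For a large integer $b$, we estimate the probability $p$ that:

1. a recursion driven by $X_1,\ldots,X_b$ reaches a level of order $b$;
2. the stationary delay in a first-come-first-served $GI/GI/c$ queue exceeds $b$;
3. a Hölder functional of the whole random walk, scaled by $b$, exceeds a given level.

Throughout, $\Lambda:=\log(1/p)$.

Following Murthy, Juneja and Blanchet [13], we call a sampler *state-independent* if it first draws auxiliary variables and then draws the increments independently. Changes of measure that keep the increments i.i.d. can fail for heavy tails [2], and this led to state-dependent algorithms [3, 5, 6]. It was shown in [13] that state-independent sampling nevertheless gives vanishing relative error for one-dimensional regularly varying walks. That paper closes by predicting extensions to multidimensional problems and to Weibull-type tails.

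The obstacle is that such samplers are designed around the most likely way in which the event occurs. In several dimensions this may involve many large jumps together with a change of drift, and for an irregular $F$ there may be no asymptotic description at all. We use instead a fact that holds for every $F$. Outside an event much rarer than the one of interest, the increments below a suitable threshold add up to a deterministic drift, and only $(\Lambda+\log b)^{O(1)}$ increments exceed the threshold.

The main results are the following.

1. For recursions in a fixed dimension that are Hölder continuous in their cumulative input, we obtain an unbiased estimator with vanishing relative error (Theorem 1). The set-up costs $(\Lambda+\log b)^{O(1)}$ operations and itself returns $p(1+o(1))$. A replication costs this much plus $O(b)$. No asymptotic formula, subsolution or Lyapunov function has to be supplied.

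2. The same set-up cost and accuracy hold for the stationary delay of the $GI/GI/c$ queue, for every $c$ (Theorem 2). For a queue that can empty, the expected cost of a replication is:
   - (a) $O(b^{1+\eta})$, for any $\eta>0$, for lognormal service times and for regularly varying ones of index above $2$;
   - (b) $\Lambda^{O(1)}$, apart from the set-up term, for Weibull-type and lighter service times.

3. Without recursive structure, a single measure depending only on $F$ is weakly efficient for every Hölder functional (Theorem 3). In this generality any algorithm, even an adaptive one, may need $\exp(c_0\sqrt{\Lambda/\log\Lambda})$ evaluations of the functional (Theorem 4). So the structure used in the first two results cannot be dropped.

There are two limitations. First, without regularity of $F$ the probability can jump as a function of the level, and the theorems exclude a set of levels (or loads) whose Lebesgue measure tends to zero. Second, the exponents in our cost bounds are large. These are complexity results, and we make no numerical claims.

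The closest earlier work is as follows. Strongly efficient estimators are known for one-dimensional subexponential level crossing [3, 6], for multidimensional regularly varying ruin [5], and for finite-horizon regularly varying events that need several jumps [8]. For multi-server queues, light tails are treated in [14] and heavy tails with two servers in [4]; tail bounds for general $c$ are in [11]. We know of no earlier provably efficient estimator of heavy-tailed stationary delays with $c\ge3$. Samplers that do not depend on the event appear in [7] for light-tailed sample means, and in [9] for functions of a random vector of fixed dimension.

Several tools are borrowed. Rounding a problem, solving it by dynamic programming and sampling from the rounded solution set is Dyer's method for counting knapsack solutions [10]. We also use defensive mixtures [12], an inequality of Tanaka [15], a rounding argument of Bárány and Grinberg [1], and switching priors from universal coding [17]. The treatment of exceptional levels follows Borel's growth lemma, and the random horizon follows [13].

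Section 2 contains preliminaries. Sections 3, 4 and 5 present the three methods. The theorems are proved in Section 6, and Section 7 concludes. The lemmas are proved in the appendix.

## 2. Preliminary Background

The letter $C$ denotes constants that may depend on $F$ and on the constants in the assumptions, but not on $b$ or on the precision parameters.

### 2.1 Importance sampling and efficiency

If $\mathbb P\ll Q$ and $L=d\mathbb P/dQ$, then $Z=L\,\mathbb I(A)$ is unbiased for $p=\mathbb P(A)$ under $Q$, and $\mathbb E_Q[Z^2]=\mathbb E[L;A]$. As $p\to0$, the estimator has *vanishing relative error* if $\mathrm{Var}_Q[Z]=o(p^2)$. It is *weakly efficient* if $\mathbb E_Q[Z^2]\le p^{2-o(1)}$.

We charge unit cost for elementary real operations, uniform random numbers and one step of the recursion. We also charge unit cost for finding the $F$-probability of a rectangle, the conditional mean on it, or a conditional sample from it.

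Call a set of positive integers *thin* if the sum of their reciprocals is finite. If sets $\mathcal E_b\subset\mathbb R$ have Lebesgue measure $O(\log^{-2}b)$, then by Fubini's theorem $\{b:a\in\mathcal E_b\}$ is thin for almost every $a$.

We repeatedly use the Chernoff bound for a sum $Y$ of independent $[0,1]$-valued variables:
$$\mathbb P\{Y>2\mathbb EY+y\}\le e^{-y}.\tag{1}$$

### 2.2 Perturbations of a path

For a sequence $x=(x_i)_{i\ge1}$ in $[0,\infty)^d$, let $S_x(t)=\sum_{i\le t}x_i$. We write $y\in B_{b,\varepsilon}(x)$ if there are a sequence $x'$ with $e^{-\varepsilon}x_i\le x_i'\le e^{\varepsilon}x_i$ coordinatewise, and an increasing homeomorphism $\phi$ of $[0,\infty)$, such that
$$|\phi(t)-t|+|S_y(\phi(t))-S_{x'}(t)|\le\varepsilon(b+t)\quad\text{for all }t\ge0 .$$

### 2.3 Marked increments

Fix integers $2\le m\le M$. Put $J=mM^2$ and $t_j=be^{j/m}$. The *blocks* are
$$I_j=\{i\ge1:t_{j-1}<b+i<t_j\},\qquad 1\le j\le J.$$
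Since $t_j$ is irrational for $j\geq1$, the blocks partition an interval $\{1,\ldots,N\}$. Let $n_j$ be the size of $I_j$.

An index $i\in I_j$ is *marked* if some coordinate of $x_i$ exceeds $t_j/M^4$. Indices beyond $N$ are unmarked. Let $N_j$ be the number of marks in $I_j$, and let $\mu_j$ be the conditional mean of an unmarked increment in $I_j$ (zero if undefined). Let $U_x(t)$ be the sum of the unmarked increments up to time $t$.

**Lemma 1.** *Let $G$ be the event that:*

- *(G1) there are at most $M^5$ marks, and no marked increment has norm above $be^{2M^2}$;*
- *(G2) $|U_x(t_j-b)-\sum_{k\le j}(n_k-N_k)\mu_k|\le t_j/M$ for all $j\le J$;*
- *(G3) $|\sum_{N<i\le k}(x_i-\mathbb EX)|\le(b+k)/M$ for all $k>N$.*

*For all large $M$, uniformly in $b$ and $m$, we have $\mathbb P(G^c)\le e^{-M}$. Given the positions and values of the marked increments, (G2) and (G3) hold with probability at least $1/2$.*

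Suppose that $x$ and $y$ satisfy (G2) and (G3) with the same counts $N_j$. Let $\phi$ be any increasing homeomorphism that fixes the points $t_j-b$ and all $t\ge t_J-b$. The functions $U_x,U_y$ are nondecreasing, and $n_j|\mu_j|\le(t_j/m+1)|\mu_j|\le Ct_j/m$. Hence
$$|\phi(t)-t|+|U_y(\phi(t))-U_x(t)|\le C(b+t)/m.\tag{2}$$

For $k\in\mathbb Z_+^d$, the *cell* $\mathcal C_k$ is the set of $z$ with $\lfloor m\log(1+z_\iota)\rfloor=k_\iota$ in each coordinate $\iota$. If $z$ and $z'$ lie in one cell, then
$$z'_\iota=\omega_\iota z_\iota+(\omega_\iota-1)\quad\text{with }e^{-1/m}\le\omega_\iota\le e^{1/m}.\tag{3}$$

## 3. Simulation of Stochastic Recursions

### 3.1 The model

Consider the $\mathbb R^{d'}$-valued recursion and the events
$$\xi_k=g(\xi_{k-1},X_k\wedge\kappa b),\qquad A_b(a)=\{f(\xi_b)>ab\},$$
where the minimum is coordinatewise. The cap is immaterial when an input of size $\kappa b$ already saturates its coordinate, as for claims in a finite-horizon ruin problem or arrivals to a finite buffer. The maps $f,g$ and the state $\xi_0$ may depend on $b$.

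**Assumption 2.** There are constants $\kappa\ge1$ and $\nu\in(0,1]$ such that:

1. $f$ is $\kappa$-Lipschitz.
2. Zero inputs have no effect: $g(\xi_0,0)=\xi_0$ and $g(g(\xi,z),0)=g(\xi,z)$.
3. Any two trajectories of $g$, with arbitrary initial states and inputs $z_1,\dots,z_n$ and $z_1',\dots,z_n'$, satisfy
$$|\xi_n-\xi_n'|\le\kappa\big(|\xi_0-\xi_0'|+\Delta^\nu\ell^{1-\nu}\big),\tag{4}$$
where $\Delta=\max_k|\sum_{i\le k}(z_i-z_i')|$ and $\ell=\sum_i(|z_i|+|z_i'|)$.

Random walks satisfy (4) with $\nu=1$. So do open fluid networks, because their reflection map is Lipschitz in the uniform norm [16, Section 14.2]. The running maximum of a Lipschitz function of the state can be appended to the state, so hitting events are included. The next lemma gives further examples, among them walks projected onto a convex set and the multi-server workload recursion.

**Lemma 2.** *Let $\Pi$ be nonexpansive in the Euclidean norm, with $\Pi\circ\Pi=\Pi$, and let $B$ be a matrix. Then $g(\xi,z)=\Pi(\xi+Bz)$ satisfies (4) with $\nu=1/2$.*

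### 3.2 Conditioning on a skeleton

Take $m=M\ge\log b$. The *skeleton* of $x$ lists, for each block, the count $N_j$ and the cells of the marked increments in order. Under $\mathbb P$ the blocks are independent, each count is binomial, and given the count the cells are i.i.d.

The skeleton determines a sequence $\hat x$. In block $j$, it consists of the lower corners of the $N_j$ cells, then the single vector $(n_j-N_j)\mu_j$ if $N_j<n_j$, then zeros. Beyond $N$, it equals $\mathbb EX$. Regard the corners as the marks of $\hat x$, and let $\phi$ send marks to marks. By (2) and (3),
$$\hat x\in B_{b,C/M}(x)\quad\text{and}\quad x\in B_{b,C/M}(\hat x)\qquad\text{for }x\in G.\tag{5}$$
On $G$, fewer than $M^6$ of the first $N$ entries of $\hat x$ are nonzero.

Consider a finite automaton with $M^{O(1)}$ states that reads these nonzero entries, forwards or backwards. It rejects at once if a block has more than $M^5$ marks or a cell lies beyond norm $be^{2M^2}$. Let $\hat A$ be the event that it accepts.

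Only $M^{O(1)}$ cells need to be considered. The conditional probability of acceptance depends only on the current block, its count, the number of entries read in it and the state of the automaton. Backward recursion therefore computes all these probabilities, and hence $\mathbb P(\hat A)$, exactly in $M^{O(1)}$ operations. The same table allows us to draw a skeleton from $\mathbb P(\cdot\mid\hat A)$.

Call the automaton a *tester of precision $H$* for $A_b(a)$ if $M=H^{O(1)}$ and
$$\mathbb P(A_b(a)\setminus\hat A)\le2e^{-H},\qquad\mathbb P(\hat A\setminus A_b(a-H^{-4}))\le2e^{-H}.\tag{6}$$
The testers constructed in Section 6 run the recursion on a grid. Given an integer $H_0\ge\log b$ and a constant $K\ge4$, the procedure is as follows.

1. For $H=H_0,2H_0,4H_0,\ldots$, compute $\mathbb P(\hat A)$ for the tester of precision $H$. Stop as soon as $\mathbb P(\hat A)\ge e^{-H/K}$.
2. With probability $1-1/H$ draw a skeleton from $\mathbb P(\cdot\mid\hat A)$. Otherwise draw it from $\mathbb P$.
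3. Place the marks uniformly in each block. Draw the increments independently from $F$, each conditioned to be unmarked, or to be marked and in its cell.
4. Return
$$Z=\frac{\mathbb I(A_b(a))}{1/H+(1-1/H)\,\mathbb I(\hat A)/\mathbb P(\hat A)}.$$

Step 1 is the set-up and is performed once. Let $Q$ be the law generated by Steps 2 and 3.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold. For all large $b$ and all $H_0\ge\log b$, there is a set of levels of Lebesgue measure at most $CH_0^{-2}$ outside which the following holds whenever $p=\mathbb P(A_b(a))>0$. The set-up takes at most $(H_0+\Lambda)^C$ operations, and*
$$\left|\frac{\mathbb P(\hat A)}p-1\right|\le\frac C{H_0},\qquad\frac{\mathrm{Var}_Q[Z]}{p^2}\le\frac C{H_0}.\tag{7}$$
*The expected cost of a replication is at most $Cb+(H_0+\Lambda)^C$.*

With $H_0=\lceil\log b\rceil$, the relative error therefore vanishes for almost every $a$, as $b\to\infty$ outside a thin set.

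*Remark 1.* The exceptional levels are needed only to control $\mathbb P(A_b(a-H^{-4}))/\mathbb P(A_b(a))$. If $\mathbb P(A_b(\cdot))$, suitably normalized, converges near $a$ to a function that is positive and continuous at $a$, then the relative error vanishes along all $b$.

*Remark 2.* When $\Lambda$ is polylogarithmic in $b$, as for big-jump events with regularly varying or lognormal tails, the skeleton is much shorter than the path and the total cost is $O(b)$. When $\Lambda$ is a power of $b$, as for Weibull tails, the cost is polynomial in $b$ and the skeleton may constrain every increment.

## 4. Simulation of Delays in the $GI/GI/c$ Queue

Let $X_i=(V_i,T_i)$ have independent coordinates, with $V$ unbounded. Here $V_i$ is the service time of customer $-i$, and $T_i$ is the time from that customer's arrival to the next one.

For a sequence $x=(v,w)$ of service and interarrival times, let $W^{(n)}(v,w)$ be the delay of customer $0$ when customer $-n$ finds the system empty. It is the first coordinate of the final workload vector in the Kiefer–Wolfowitz recursion
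$$\zeta\mapsto\mathrm{sort}\big((\zeta+v_ie_1-w_i\mathbf 1)^+\big),\qquad i=n,\ldots,1,$$
where sorting is in increasing order. The increasing limit $W=\lim_n W^{(n)}$ is the stationary delay. It is nondecreasing in $v$, nonincreasing in $w$ and positively homogeneous.

In this section the parameter $a$ sets the load. We put
$$A_b(a)=\{W(e^{-a}V,T)>b\},\qquad\rho=e^{-a}\,\mathbb EV/\mathbb ET,$$
with $a$ in a compact interval on which $\rho<c$. The next lemma says that a slight increase of the load absorbs a perturbation of the entire past. Write $T_x(t)=\sum_{i\le t}w_i$.

**Lemma 3.** *Suppose that $W(x)>b$, that $b+t\le H(b+T_x(t))$ for all $t$, and that $y=(v',w')\in B_{b,\varepsilon}(x)$. Then $W(e^\sigma v',w')>b$ whenever $C\sqrt{H\varepsilon}\le\sigma\le1$. Here $C$ depends only on $c$.*

We have $A_b(a)=\{\tau<\infty\}$, where $\tau$ is the first $n$ with $W^{(n)}(e^{-a}V,T)>b$. The likelihood ratio is known once the skeleton is drawn. To ensure termination, draw an independent horizon $N^*$ with $\mathbb P\{N^*\ge k\}=1\wedge(h/k)^s$, where $s>1$, and return
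$$Z'=Z\,\mathbb I(\tau\le N^*)\,(1\vee\tau/h)^s.$$
This estimator is unbiased and uses $O(h)$ increments on average. Locating $\tau$ by bisection takes $O(h\log h)$ operations on average.

**Theorem 2.** *Suppose that Assumption 1 holds.*

*(i) The statements of Theorem 1 about the exceptional set, the set-up cost and (7) hold for the stationary delay.*

*(ii) Suppose also that $\mathbb P\{e^{-a}V<T\}>0$ and that one of the following holds:*

- *(a) $-\log\mathbb P\{V>z\}\sim\alpha(\log z)^r$, with $r=1,\ \alpha>2$ or with $r>1,\ \alpha>0$; the load $\rho$ is not an integer; and $h=b^{1+\eta}$ for some $\eta>0$.*
- *(b) $\mathbb P\{V>z\}=O(\exp(-z^\beta))$ for some $\beta\in(0,1]$, and $h=\Lambda^{4/\beta}$.*

*Then, for suitable constants $s$ and $K$, the estimator $Z'$ has vanishing relative error as $b\to\infty$ through the values for which $a$ is not exceptional.*

Part (i) includes service times of infinite variance. Part (ii) rests on the following estimate.

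**Lemma 4.** *Under the conditions of Theorem 2(ii), there is $s'>1$ such that $\mathbb E[(\tau/h)^{s'};h<\tau<\infty]=o(p)$.*

## 5. Simulation of General Path Events

We now drop the recursive structure.

**Assumption 3.** The events $A_b(a)$ decrease in $a$, which ranges over a bounded open interval $\mathcal I$. For each $a$, $\mathbb P(A_b(a))$ is positive and tends to zero. There are $\kappa,\nu>0$ such that $B_{b,\varepsilon}(x)\subset A_b(a-\kappa\varepsilon^\nu)$ whenever $x\in A_b(a)$, $\varepsilon\le1/\kappa$ and $a-\kappa\varepsilon^\nu\in\mathcal I$.

To see the scope of the inclusion, associate with $x$ the curve
$$t\mapsto\big(\log(1+t),\ \log(1+t+S_x(bt)/b)\big)\in\mathbb R^{1+d},$$
with logarithms taken coordinatewise. If $y\in B_{b,\varepsilon}(x)$ and $\varepsilon$ is small, the two curves are within uniform distance $C\varepsilon$ after reparametrization. So the inclusion holds for $\{\Phi>a\}$ whenever $\Phi$ is Hölder for this distance. It also holds for infinite-horizon simultaneous ruin, in which $S_X(k)>e^a(bu+ku')$ coordinatewise for some $k$, with $u,u'$ positive vectors.

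### 5.1 One change of measure for all events

Fix $b,m,M$. Call a marked increment in $I_j$ *large* if its norm exceeds $h_j:=t_j/m$, and *medium* otherwise. As in [13], we force large jumps and twist the remaining ones.

Let $F_j^\flat$ be the mixture of the laws $F(\cdot\mid\text{large},\mathcal C_k)$, over the cells for which they are defined, with weights proportional to
$$\prod_\iota\frac1{(k_\iota+1)(k_\iota+2)}.$$
Let $F_{j,\lambda}$ have density $\exp(\lambda\cdot z/h_j-\psi_j(\lambda))$ with respect to $F(\cdot\mid\text{medium})$, where $\psi_j$ is the normalizing function.

A *regime* is a pair $(\lambda,\varpi)$, where $\lambda\in M^{-5}\mathbb Z^d\cap[-M,M]^d$ and $\varpi\in[0,1]$ is a fraction with denominator at most $M^5$. The measure $Q_{b,m,M}$ is generated as follows.

1. Independently for each block, set $\nu_j=0$ with probability $1-1/J$, and otherwise draw $\nu_j$ uniformly from $\{1,\ldots,M^5\}$. Mark each index of $I_j$ independently with probability $1\wedge(\nu_j/n_j)$.
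2. Give the first mark a uniform regime. Each later mark draws a new uniform regime with probability $M^{-5}$, and otherwise keeps the previous one.
3. Draw the increments independently. In $I_j$, use $F(\cdot\mid\text{unmarked})$ at unmarked indices and $\varpi F_j^\flat+(1-\varpi)F_{j,\lambda}$ at marks. Use $F$ beyond $N$, and in place of any undefined law.

Steps 1 and 2 depend neither on $F$ nor on the event. Finally, put
$$Q^*=\frac12\mathbb P+\frac12\sum_{i\ge0}\ \sum_{1\le j\le k}\frac{Q_{2^i,2^j,2^k}}{(i+1)(i+2)k^2(k+1)},\qquad L^*=\frac{d\mathbb P}{dQ^*}\le2.$$

**Theorem 3.** *Suppose that Assumptions 1 and 3 hold. For almost every $a\in\mathcal I$, the estimator $L^*\,\mathbb I(A_b(a))$ is weakly efficient as $b\to\infty$ outside a thin set.*

This theorem concerns variance only. Assumption 3 says nothing about the cost of deciding whether the event has occurred.

### 5.2 A lower bound

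**Theorem 4.** *Let $X$ have two independent coordinates, the first uniform on $[0,1]$ and the second with tail $(1+z)^{-3}$. For each large $b$ there is a finite set of functionals $\Phi$ of $X_1,\dots,X_b$ with the following properties.*

*The events $\{\Phi>a\}$, $a\in(0.35,0.45)$, satisfy Assumption 3 with common constants, and $\Lambda\asymp b$.*

*Fix any such $a$. Suppose that a randomized algorithm accesses $\Phi$ only by evaluating it at adaptively chosen paths, and that for every $\Phi$ in the set it returns $\mathbb P\{\Phi>a\}$ within a factor $2$ with probability at least $3/4$. Then for some $\Phi$ it makes at least $\exp(c_0\sqrt{\Lambda/\log\Lambda})$ evaluations on average, where $c_0>0$ is a constant.*

## 6. Proofs of Key Theorems

### Proof of Theorem 1

*Construction of testers.* Only the indices up to $b$ matter, so replace each block by its intersection with $[1,b]$. This does not affect the estimates of Section 2.3. Take $M=H^{\lceil6/\nu\rceil}$.

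The automaton applies $g$ to the capped nonzero entries of $\hat x$. After each step it rounds the state to a grid of mesh $bM^{-7}$. It rejects if the state moves farther than $bM$ from $\xi_0$. Otherwise it accepts if the final value of $f$ exceeds $(a-H^{-4}/2)b$.

By (1), $\sum_{i\le b}|X_i\wedge\kappa b|\le CHb$ outside an event of probability $e^{-H}$. Suppose that this holds and that $x\in G$. Insert zeros into the capped versions of $x$ and $\hat x$ so as to align them by the time change in (5).

For large $M$, the cap affects only marked entries. By (3), two matched capped marks differ by at most $C(1+|x_i\wedge\kappa b|)/M$. Together with (2), this gives $\Delta\le CHb/M$ and $\ell\le CHb$. By (4), the exact final states for $x$ and $\hat x$ differ by at most $CHbM^{-\nu}$.

Applying (4) with $\Delta=0$ to each rounding in turn shows that the roundings add at most $Cb/M$. Comparison with the zero input shows that the state stays within $CHb$ of $\xi_0$. The total error in $f$ is thus at most $CbH^{-5}<bH^{-4}/2$, and (6) follows.

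*Exceptional levels.* The rest of the proof uses only (6). Let $\Lambda(a)=-\log\mathbb P(A_b(a))$ and $\Lambda_H=\Lambda\wedge(H+1)$. Since $\Lambda_H$ is monotone,
$$\int\big(\Lambda_H(a)-\Lambda_H(a-H^{-4})\big)\,da\le(H+1)H^{-4}.$$
The integrand therefore exceeds $1/H$ on a set of measure at most $2H^{-2}$. Discard these sets for $H=H_0,2H_0,\ldots$

*Accuracy and cost.* By (6), the set-up stops at the latest when $H\ge K(\Lambda+1)$. This gives the cost bounds. When it stops, $\mathbb P(\hat A)\ge e^{-H/K}$, so (6) gives $\Lambda(a-H^{-4})\le H$. As $a$ is not exceptional, $\mathbb P(A_b(a-H^{-4}))\le e^{1/H}p$. Hence
$$p-2e^{-H}\le\mathbb P(\hat A)\le e^{1/H}p+2e^{-H},\qquad p\ge\tfrac12e^{-H/K}.\tag{8}$$
This proves the first part of (7). The second follows from
$$\mathbb E_Q[Z^2]\le\frac{p\,\mathbb P(\hat A)}{1-1/H}+2He^{-H}=p^2(1+O(1/H)).\qquad\Box$$

### Proof of Theorem 2

(i) It suffices to construct testers. Take $M=H^{10}$ and $\sigma=H^{-4}/3$. Let $(v,w)$ be $\hat x$ with its service times multiplied by $e^{-(a-\sigma)}$.

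The customers beyond $N$ have a common service time $\bar v$ and interarrival time $\bar w$, with $\bar v<c\bar w$. They never wait, so customer $-N$ finds the workloads $(\bar v-i\bar w)^+$, $1\le i\le c$.

The automaton starts from this vector and runs the workload recursion through the nonzero entries. Initially and after each step, it rounds every coordinate up to the grid
$$\{bM^{-7}(1+M^{-7})^k:k\ge0\}.$$
It rejects if a coordinate exceeds $be^{3M^2}$, which cannot happen on $G$. Otherwise it accepts if its output $\hat W$ exceeds $b$. It has $M^{O(1)}$ states.

By homogeneity, multiplying the state by $1+M^{-7}$ is the same as multiplying all earlier inputs by this factor. By monotonicity, this is dominated by multiplying only the service times. Additive errors are not amplified in the maximum norm. So, on $G$,
$$W(v,w)\le\hat W\le W(e^{1/M}v,w)+2b/M.$$
Since $W(e^uv,w)\ge e^uW(v,w)$ for $u\geq0$, acceptance implies $W(e^{4/M}v,w)>b$.

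Let $G'$ be the event that $b+t\le H(b+T_x(t))$ for all $t$. If it fails, then $T_1+\dots+T_k<2k/H$ for some $k\ge(H-1)b$. Chernoff's lower-tail bound gives $\mathbb P(G'^c)\le e^{-H}$ for large $b$.

For $x\in G\cap G'$, (5) shows that $\hat x$ satisfies the inequality defining $G'$ with $2H$ in place of $H$. Also $C\sqrt{H/M}\le\sigma$. Two applications of Lemma 3 give
$$x\in A_b(a)\ \Rightarrow\ \hat x\in A_b(a-\sigma)\ \Rightarrow\ x\in\hat A\ \Rightarrow\ \hat x\in A_b(a-2\sigma)\ \Rightarrow\ x\in A_b(a-3\sigma).$$
This proves (6).

(ii) Take $s\in(1,s')$, with $s'$ from Lemma 4. The likelihood ratio is at most $2p$ on $\hat A$ and equals $H$ elsewhere. By Hölder's inequality and (6),
$$\mathbb E_Q[Z'^2]\le\mathbb E_Q[Z^2]+2p\cdot o(p)+H\,(o(p))^{s/s'}(2e^{-H})^{1-s/s'}.$$
By (8), the last term is $o(p^2)$ if $K\ge4/(1-s/s')$. $\Box$

### A pointwise bound on the likelihood ratio

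For Theorem 3, we show that the likelihood ratio at a path is not much larger than the probability of a neighbourhood of that path. Define
$$R(x)=1+\#\{j:N_j>0\}+\frac1u\sum_j\sum_{\substack{i\in I_j\\ \text{medium}}}\frac{|x_i|}{h_j},\qquad\Gamma(x)=\prod_{i\text{ large}}\big(3m\log(2+|x_i|)\big)^{2d}.$$

**Proposition 1.** *Let $M$ be large and $\log M\le u\le m$. For almost every $x\in G$ and every event $A'\supset B_{b,Cu/m}(x)$,*
$$\Big(\frac{dQ_{b,m,M}}{d\mathbb P}(x)\Big)^{-1}\le M^{CR(x)}\,\Gamma(x)\,\max\{\mathbb P(A'),e^{-M}\}.$$

The proof uses the following rounding lemma.

**Lemma 5.** *Let $(z_r,\chi_r)$, $1\le r\le n$, be finitely supported random elements of $\mathbb R^d\times\mathbb R$. There are points $(z_r^*,\chi_r^*)$ in their supports such that $\sum_r\chi_r^*\le\sum_r\mathbb E\chi_r$ and, for every $k$,*
$$\Big|\sum_{r\le k}(z_r^*-\mathbb Ez_r)\Big|\le(d+1)\max_{r\le k}\operatorname{diam}\operatorname{supp}z_r.$$

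*Proof of Proposition 1.*

*Step 1: runs.* In each block, split the marks of $x$ into consecutive runs. Let $s_r$ be the sum of the medium increments of run $r$, divided by $h_j$. Choosing the runs greedily, we can ensure that $|s_r|\le2u$, and that $|s_r|\ge u$ unless $r$ is the last run of its block. There are at most $\min(R,M^5)$ runs.

Let run $r$ contain $\ell_r$ medium and $q_r$ large increments. Put
$$\Theta_r=\max_{\lambda\in[-M,M]^d}\{\lambda\cdot s_r-\ell_r\psi_j(\lambda)\},\qquad\Theta=\sum_r\Theta_r,$$
and let $\lambda_r$ be a maximizer. If $\ell_r=0$, set both to zero.

Let $E$ be the set of sequences $y$ with the same counts as $x$ and the following property. When the marks of $y$ are split into runs of the same lengths, run $r$ has $q_r$ large increments, lying in order in the same cells as those of $x$. Then
$$\mathbb P(E)=\pi\prod_j\binom{n_j}{N_j}\prod_r\binom{\ell_r+q_r}{q_r}.$$
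Here $\pi$ is the product over $i\le N$ of the $F$-probability of the class of $x_i$: unmarked, medium, or large in a given cell.

*Step 2: the density.* Keep only the outcome of the sampler in which $\nu_j=N_j$, the marks are those of $x$, and run $r$ has the regime with $\varpi=q_r/(\ell_r+q_r)$ and with $\lambda$ the grid point nearest to $\lambda_r$. The objective defining $\Theta_r$ has gradient of norm at most $2M^5$, so this rounding loses at most $2$.

For $1\le k\le n$,
$$\binom nk(k/n)^k(1-k/n)^{n-k}\ge1/(4k).$$
Indeed, $k$ is a mode of this binomial law, which has mass at least $1/2$ below $2k$. Apply this bound to the marks in each block and to the large increments in each run. The chosen $\nu_j$ and regimes have probability at least $M^{-CR}$. The weights of the cells have product at least $1/\Gamma$. Therefore
$$\frac{dQ_{b,m,M}}{d\mathbb P}(x)\ge\frac{e^{\Theta}}{M^{CR}\,\Gamma\,\mathbb P(E)}.$$
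If $\Theta\ge M$, we are done. Otherwise it suffices to prove that
$$\mathbb P(A')\ge\mathbb P(E)\,e^{-\Theta}M^{-CR}.\tag{9}$$

*Step 3: twisted sums.* Condition on $E$ and on the class of every increment. The medium sums $Y_r$ of the runs, divided by $h_j$, are then independent. Let $P_r$ be the law of $Y_r$. Let $\tilde P_r$ be its exponential twist by $\lambda_r$, with mean $\tilde s_r$.

In each coordinate, either $s_r-\tilde s_r$ vanishes or $\lambda_r$ equals $M$ times its sign. Writing KL for relative entropy, we get
$$\Theta_r=\mathrm{KL}(\tilde P_r\|P_r)+M|s_r-\tilde s_r|.$$
Thus $\sum_r|s_r-\tilde s_r|\le1$ and $|\tilde s_r|\le3u$. By (1), $\tilde P_r\{|Y_r|>18u\}\le M^{-12}$.

Let $\hat P_r$ be $\tilde P_r$ conditioned on $|Y_r|\le18u$. Since $|Y_r|\le M^5$, its mean is within $2M^{-7}$ of $\tilde s_r$. Splitting the relative entropy over the conditioning event and its complement gives
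$$\mathrm{KL}(\hat P_r\|P_r)\le\frac{\Theta_r+\log2}{1-M^{-12}}\le\Theta_r+1.$$

*Step 4: choosing the sums.* Partition $\mathbb R^d$ into cubes of side $M^{-5}$. Let $\mathcal Q_r$ be the cube containing a sample from $\hat P_r$. It takes at most $M^C$ values, so the data processing inequality gives
$$\mathbb E[-\log P_r(\mathcal Q_r)]\le\Theta_r+C\log M.$$
Apply Lemma 5 with $\chi_r=-\log P_r(\mathcal Q_r)$ and with $z_r$ equal to $h_{j(r)}$ times the lower corner of $\mathcal Q_r$, where $j(r)$ is the block of run $r$. We obtain cubes $\mathcal Q_r^*$ with
$$\prod_rP_r(\mathcal Q_r^*)\ge e^{-\Theta}M^{-CR}.$$
Suppose that $Y_r\in\mathcal Q_r^*$ for all $r$. Since $h_{j(r)}$ is nondecreasing and there are at most $M^5$ runs,
$$\Big|\sum_{r\le k}h_{j(r)}(Y_r-s_r)\Big|\le Cu\,h_{j(k)}\quad\text{for all }k.\tag{10}$$
Independently of this event, (G2) and (G3) hold with probability at least $1/2$.

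*Step 5: closeness.* Let $y\in E$ have all these properties. Choose $\phi$ as in (2), so that it also sends large indices to large indices, and a point separating two consecutive runs of $x$ to such a point for $y$.

The unmarked increments are controlled by (2). The large ones are controlled by (3), whose factors define $x'$. The medium ones are controlled by (10), together with the bound $Cuh_j$ on an unfinished run. Hence $y\in B_{b,Cu/m}(x)$, and (9) follows. $\Box$

**Lemma 6.** *For large $m$, each of the following fails with probability at most $e^{-H-2}$.*

- *(a) For a given $t^*\ge\max(b,M^{20/\gamma})$, at most $2(H+2)/(\gamma\log t^*)$ marked indices have $b+i>t^*$.*
- *(b) The double sum in the definition of $R$ is at most $Cm\log M+H+2$.*
- *(c) For a given $q\ge4/\gamma$, the sum of $\log|X_i|$ over the large increments with $|X_i|\ge m^q$ is at most $2(H+3)/\gamma$.*

**Proposition 2.** *For each $\theta>0$ there is $\delta>0$ such that the following holds for all large $b$. If $0<p=\mathbb P(A)\le b^{-\gamma/2}$, and $A'$ contains $B_{b,(b+\Lambda)^{-\delta}}(x)$ for all $x\in A$, then*
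$$\mathbb E[L^*;A]\le3p^{1-\theta}\,\mathbb P(A').$$

*Proof.* By rounding $b$ down and halving $\delta$, we may assume that $b$ is a power of two. Put $H=2\Lambda/\gamma$, so that $H\ge\log b$ and $e^{-H}\le p^2$.

Fix $\eta\in(0,\gamma/40]$. Choose $q\ge4/\gamma$ such that $(3m\log(2+z))^{2d}\le z^\eta$ whenever $m\geq2$ and $z\ge m^q$. Put $\delta=\eta/(20(q+1))$ and $u=(b+H)^\delta$. Let $m$ be the least power of two with $m\ge u^3$, and $M$ the least power of two with $M\ge\max(m,H+2)$. For large $b$,
$$\log M\le u,\qquad Cu/m\le(b+\Lambda)^{-\delta},\qquad m^{q+1}\le(b+H)^{\eta/5}.$$

Outside an event of probability at most $p^2$, both $G$ and the bounds of Lemma 6 hold, with $t^*$ as chosen below. By (c), the large increments of norm at least $m^q$ contribute at most $C\eta H$ to $\log\Gamma$. Every other large increment has $b+i<m^{q+1}$.

*Case $H\le b^\eta$.* Here $M\le b^{2\eta}$ and $m^{q+1}<b$, so there are no other large increments. Taking $t^*=b$ in (a) gives $R\le CH/\log b$. Hence $R\log M\le C\eta H$.

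*Case $H>b^\eta$.* Here $m^{q+1}\le H^{1/4}$ and $M\le3H$. The other large increments contribute $O(H^{1/4}\log H)$ to $\log\Gamma$. Take $t^*=e^{\sqrt H}$. At most $m\sqrt H+1$ blocks have $t_{j-1}<t^*$, so (a) and (b) give $R\le C(H^{3/4}+H^{1-\delta})$. Hence $R\log M=o(H)$.

The weight of $Q_{b,m,M}$ in $Q^*$ is $e^{-o(H)}$. In both cases Proposition 1 gives $L^*\le e^{C\eta H}\mathbb P(A')$ on the good part of $A$, with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta H\le\theta\Lambda$. On the rest of $A$, use $L^*\le2$. $\Box$

### Proof of Theorem 3

Fix $a_0\in\mathcal I$ and a small $\varepsilon>0$. Let $\mathcal T$ be the event that $|S_X(t)-t\,\mathbb EX|\le\varepsilon(b+t)/2$ for all $t$. By (12) in the appendix, $\mathbb P(\mathcal T^c)=O(b^{-\gamma})$.

If $A_b(a_0)$ met $\mathcal T$, then $A_b(a_0-\kappa\varepsilon^\nu)$ would contain $\mathcal T$. This is impossible for large $b$. Thus $p\le b^{-\gamma/2}$ for all $a\ge a_0$ and all large $b$.

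Fix $\theta\in(0,1)$ and take $\delta$ from Proposition 2. Put $\Lambda_k=(1-\theta)^{-k}$ and $\sigma_k=\kappa(b+\Lambda_k)^{-\delta\nu}$ for $k\geq0$. From each interval
$$\{a>a_0:\Lambda_k\le\Lambda(a)<\Lambda_{k+1}\}$$
discard the points within $\sigma_k$ of its left end. The discarded set has measure $O(b^{-\delta\nu/2})$.

At every remaining level, $A'=A_b(a-\sigma_k)$ has probability at most $p^{1-\theta}$. Proposition 2 then gives $\mathbb E[L^*;A_b(a)]\le3p^{2-2\theta}$. So for almost every $a>a_0$ and each $\theta=1/n$, this bound fails only on a thin set of $b$. The union of sufficiently remote tails of these sets is thin. Finally, let $a_0$ decrease to the left end of $\mathcal I$. $\Box$

### Proof of Theorem 4

*The functionals.* Let $(f_1,f_2)(t)=(S_x(bt)/b)\wedge2$. These functions are monotone and bounded, so passing from $x$ to $y\in B_{b,\varepsilon}(x)$ changes them by at most $C\varepsilon$ in $L^1[0,1]$.

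Put $n=\lfloor c_1\sqrt{b/\log b}\rfloor$ and $r=1/(16n)$. By greedy selection and Hoeffding's inequality, there is a set $\Omega\subset\{0,1\}^n$ of at least $e^{n/8}$ words at mutual Hamming distance at least $n/4$. For $\omega\in\Omega$, let
$$g_\omega(t)=\frac t2+\frac{2k+1+\omega_k}{2n}\quad\text{on }\Big[\frac kn,\frac{k+1}n\Big),\qquad0\le k<n.$$
These functions are at $L^1$ distance at least $2r$ from one another. The functionals are
$$\Phi_0=\int_0^1f_1,\qquad\Phi_\omega=\Phi_0+\big(r-\|f_2-g_\omega\|_{L^1}\big)^+.$$
They satisfy the inclusion in Assumption 3 with $\nu=1$. At any path, at most one $\Phi_\omega$ differs from $\Phi_0$.

*The probabilities.* Under $\mathbb P$, $\Phi_0$ is a linear function of a uniform point in a cube, so its law is log-concave. Thus $\chi(a)=-\log\mathbb P\{\Phi_0>a\}$ is convex, with $\chi(0)=0$.

Hoeffding's inequality gives $\chi(1/3)\ge b/72$. Forcing all the uniform variables above $0.95$ gives $\chi(0.45)\le b\log20$. Hence $\Lambda\asymp b$ for all the functionals. By convexity, $\chi(a)-\chi(a-r/2)\ge br/48$.

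For each $k$, force the second coordinate at index $\lfloor kb/n\rfloor+1$ to lie within $1$ of $b$ times the jump of $g_\omega$ at $k/n$, counting $g_\omega(0)$ as a jump. This has probability at least $b^{-4n}$. By Kolmogorov's inequality, with conditional probability at least $1/2$ we then have
$$\|f_2-g_\omega\|_{L^1}\le C(b^{-1/2}+n/b)\le r/2.$$
For small $c_1$ it follows that
$$\mathbb P\{\Phi_\omega>a\}\ge\tfrac12b^{-4n}e^{br/48}\,\mathbb P\{\Phi_0>a\}\ge5\,\mathbb P\{\Phi_0>a\}.$$

*The count.* No answer is correct for both $\Phi_0$ and $\Phi_\omega$. So, for each $\omega$, the algorithm run on $\Phi_0$ must evaluate a path with $\Phi_\omega\ne\Phi_0$ with probability at least $1/2$. Summing over $\omega$, it makes at least $e^{n/8}/2$ evaluations on average. $\Box$

## 7. Conclusion

For the problems considered here, efficient simulation does not require knowing how the rare event occurs. A recursive description in fixed dimension is enough for vanishing relative error with a polylogarithmic set-up, and Hölder continuity alone is enough for weak efficiency.

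The method sees the input only on the fluid scale. It does not cover events decided by smaller fluctuations, such as delays at integer loads. It also remains open whether the exponents can be reduced enough to give practical algorithms.

## Appendix A. Proofs of Probability Estimates

**Proof of Lemma 1.** The expected number of marks is at most $\sum_i\mathbb P\{|X|>i/M^4\}\le M^4\mathbb E|X|$. By (1) and Markov's inequality, (G1) fails with probability at most $Ce^{-M^2}$.

Now condition on the marks and their values. The unmarked increments remain independent. Up to the end of block $j$ there are at most $t_j$ of them. Each coordinate of each lies in $[0,t_j/M^4]$ and has variance at most $t_jM^{-4}\mathbb E|X|$. By Bernstein's inequality,
$$\mathbb P\{\text{(G2) fails}\mid\text{marks}\}\le2dJ\,e^{-M^2/C}.\tag{11}$$

The inequalities of Doob and of von Bahr and Esseen, summed over dyadic ranges of $k$, give for $t\geq1$
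$$\mathbb P\Big\{\Big|\sum_{i\le k}(X_i-\mathbb EX)\Big|>\varepsilon(t+k)\text{ for some }k\Big\}\le C\varepsilon^{-1-\gamma}t^{-\gamma}.\tag{12}$$
So (G3) fails with probability at most $CM^2e^{-\gamma M^2}$. $\Box$

**Proof of Lemma 4.** We write $V$ for $e^{-a}V$. Capping the interarrival times at a constant $T_0$ only increases the workloads. Choose $T_0$ so large that the cap preserves $\lfloor\rho\rfloor$ and the condition $\mathbb P\{V<T\}>0$.

*Step 1: a late $\tau$ needs an early long service.* Work with the capped queue. Choose $\delta>0$ with $q=\mathbb P\{V+\delta\le T\}>0$, and put $\chi(\zeta)=(q/2)^{\lceil\zeta_c/\delta\rceil}$.

With probability at least $q$, one step reduces the largest workload to at most $(\zeta_c-\delta)^+$. So for $\zeta\ne0$, one step at least doubles the mean of $\chi$.

The drift of the Euclidean norm $\|\zeta\|$ is always at most $\mathbb EV$. As $\|\zeta\|\to\infty$, dominated convergence bounds it by
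$$\frac{\zeta_1\mathbb EV-|\zeta|\,\mathbb ET}{\|\zeta\|}+o(1)\le\frac{\mathbb EV}c-\mathbb ET+o(1).$$
Hence, for large $C_1$, the function $\Psi=\|\zeta\|-C_1\chi$ has drift at most $-2c_2<0$ away from $0$. It is bounded below, and its increments satisfy $|\Delta\Psi|\le V+C$. Taylor expansion now gives, for small $\lambda>0$ and uniformly over $\zeta\ne0$,
$$\mathbb E_\zeta[e^{\lambda\Delta\Psi};V\le1/\lambda]\le e^{-c_2\lambda}.$$

If $\tau=n$, no later customer finds the system started by customer $-n$ empty. Apply the last bound for $\lfloor k/2\rfloor$ steps with $\lambda=y/k$, and sum over $n\in(k,2k]$. Taking $y=C_2(\Lambda+\log k)$ with $C_2$ large, we get, whenever $y/k$ is small,
$$\mathbb P\Big\{k<\tau\le2k,\ \max_{k/2<i\le2k}V_i\le k/y\Big\}\le Cke^{-c_2y/3}\le p^2k^{-3}.\tag{13}$$

*Step 2: case (b).* For $k\ge h$ we have $k/y\ge\sqrt k$ and $k^{\beta/2}\ge\Lambda^2$. So $2k\,\mathbb P\{V>k/y\}\le p^2k^{-3}$. Summing over $k=h,2h,4h,\ldots$ proves the lemma with $s'=2$.

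*Step 3: case (a), a lower bound on $p$.* Put $l=c-\lfloor\rho\rfloor$. Let $\psi(z)=(\alpha-1)\log z$ if $r=1$, and $\psi(z)=\alpha(\log z)^r$ if $r>1$. Both $z\,\mathbb P\{V>z\}$ and $\mathbb E[V;V>z]$ equal $e^{-(1+o(1))\psi(z)}$.

The following argument is standard; see [11]. In the uncapped queue, suppose that $l$ customers with indices in $(C_3b,2C_3b]$ have service times above $C_4b$. Keep only these and the last $C_3b$ customers. If $C_4$ is large relative to $C_3$, then with probability tending to one the long services block $l$ servers beyond time $b$.

For the delay to be at most $b$, the last $C_3b$ customers must then all start service by time $b$ on $\lfloor\rho\rfloor<\rho$ servers. For large $C_3$, the law of large numbers shows that this has probability tending to zero. Therefore
$$p\ge e^{-(l+o(1))\psi(b)}.\tag{14}$$

*Step 4: case (a), the event needs $l$ long services.* Apply Lemma 1 to the capped queue with $H=\lceil\log^{r+1}b\rceil$ and $m=M=H^{10}$. Let $G'$ be as in the proof of Theorem 2. For $x\in G\cap G'$, replace every unmarked increment by its unconditional mean. Since $|\mu_j-\mathbb EX|\le C(M^4/b)^\gamma$, the new sequence lies in $B_{b,C/M}(x)$.

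Suppose that there are fewer than $l$ marks. Then nobody waits in the new sequence, even after a slight increase of the load, because an arrival finds at most $\lfloor\rho\rfloor$ unmarked and $l-1$ marked customers in service. Lemma 3 then gives $W(x)\le b$.

Thus, outside an event of probability $2e^{-H}$, the event $A_b(a)$ requires $l$ indices with $V_i>(b+i)/M^4$. The expected number of such indices is at most $e^{-(1+o(1))\psi(b)}$.

*Step 5: case (a), summation.* Fix $s''\in(1,2)$, with $s''<\alpha-1$ if $r=1$. For large $C_5$ and $k>b^{C_5}$, (14) gives $2k\,\mathbb P\{V>k/y\}\le p^2k^{-s''}$.

For $h\le k\le b^{C_5}$, combine (13) with Step 4. Apart from a negligible event, $\{k<\tau\le2k\}$ requires one service above $k/y$ with index in $(k/2,2k]$, and $l-1$ other marks. By the union bound and (14),
$$\mathbb P\{k<\tau\le2k\}\le2p^2k^{-3}+p\,e^{-\psi(k)+\psi(b)+o(\psi(b))}\le Cp\,(b/k)^{s''}.$$
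The last inequality holds because $k\ge b^{1+\eta}$ implies $\psi(b)=O(\psi(k)-\psi(b))$. Summing over $k=h,2h,4h,\ldots$ proves the lemma for any $s'\in(1,s'')$. $\Box$

**Proof of Lemma 6.** (a) By Markov's inequality, the count has mean at most $CM^8(t^*)^{-\gamma}\le(t^*)^{-\gamma/2}$. A sum of independent indicators with mean $\mu\le1$ exceeds $y$ with probability at most $\mu^y$.

(b) The terms lie in $[0,1]$, and their total mean is at most
$$m\,\mathbb E\Big[|X|\sum_{i:\,b+i<M^4|X|}\frac1{b+i}\Big]\le Cm\log M.$$
Now apply (1).

(c) The product of $|X_i|^{\gamma/2}$ over these increments has mean at most
$$\exp\big(m\,\mathbb E[|X|^{1+\gamma/2};|X|\ge m^q]\big)\le\exp(Cm^{1-q\gamma/2})\le e.$$
Now apply Markov's inequality. $\Box$

## Appendix B. Proofs of Deterministic Lemmas

**Proof of Lemma 2.** This is a discrete form of Tanaka's argument [15]. By nonexpansiveness we may assume that the initial states agree. Put
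$$r_k=\xi_k-\xi_{k-1}-Bz_k,\qquad E_k=\sum_{i\le k}B(z_i'-z_i),\qquad\eta_k=\xi_k'-\xi_k-E_k,$$
and define $r_k'$ in the same way as $r_k$. For $k\ge2$ we have $\Pi\xi_{k-1}=\xi_{k-1}$, so $\|r_k\|\le2\|Bz_k\|$.

Nonexpansiveness gives $\|\eta_k+E_k\|\le\|\eta_{k-1}+E_k\|$. Since $\eta_k-\eta_{k-1}=r_k'-r_k$, this reads
$$\|\eta_k\|^2\le\|\eta_{k-1}\|^2-2\langle E_k,r_k'-r_k\rangle.$$
Also $\|\eta_1\|\le2\|E_1\|$. Hence $\|\eta_n\|^2\le C(\Delta^2+\Delta\ell)$, and the claim follows from $\Delta\le\ell$. $\Box$

**Proof of Lemma 3.**

*Reductions.* Let $x'$ and $\phi$ be as in Section 2.2. By monotonicity and homogeneity, $x'$ has delay above $b$ once its service times are multiplied by $e^{2\varepsilon}$. After adjusting constants, we may therefore assume that $x'=x$.

Index the customers of both systems by $t\in\mathbb N\cup\phi^{-1}(\mathbb N)$, inserting customers with zero service time where needed. Their arrival epochs are $-T_x(t)$ and $-T_y(\phi(t))$.

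Let $D$ be the sorted vector of times at which the servers become free, initially $-\infty$. A customer with epoch $\alpha$ and service time $v$ acts by
$$D\mapsto\mathrm{sort}((D\vee\alpha)+ve_1),$$
and the delay is the final value of $(\min D)^+$. This map is monotone in $(D,\alpha,v)$ and commutes with time shifts.

Put $u_r=2^rb$. Let *shell* $r\ge0$ consist of the $t$ with $u_r\le b+T_x(t)<2u_r$. In shell $r$, the cumulative inputs of the two systems differ by at most $\varepsilon_1u_r$, where $\varepsilon_1=CH\varepsilon$. We may assume that $\varepsilon_1$ is small.

*Bounding the work in a shell.* In both systems, cap the service times in shell $r$ at $4u_r$. This leaves $D\wedge2b$ unchanged for $x$, and can only reduce the delay for $y$.

Going backwards in time, suppose that the capped work of $x$ within some shell $r$ exceeds $8cu_r$. At the first customer where this happens, delete all older customers. The delay still exceeds $b$. Indeed, even if the retained customers of this shell all arrived at $-2u_r$ to an empty system, the mean coordinate of $D$ would exceed $6u_r$, while the coordinates would differ by at most $4u_r$.

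If no such shell exists, keep enough customers for the delay to exceed $b$. In either case, make the same deletions in $y$.

Both systems are now finite, and $x$ has work at most $(8c+4)u_r$ in shell $r$. Matched service times differ by at most $2\varepsilon_1u_r$. So the cap affects a bounded number of customers in each shell, and the partial sums of capped work within the shell differ by at most $C\varepsilon_1u_r$.

Run shell $r$ from a common vector $D$ with the epochs of $x$, once with each sequence of service times. By Lemma 2, applied to the workload recursion, the results differ by at most $C_1\sqrt{\varepsilon_1}\,u_r$ in each coordinate.

*Absorbing the errors.* Put $d_r=C_1\sqrt{\varepsilon_1}(u_0+\dots+u_r)$ and $d_{-1}=0$. Replace the epochs of $y$ by $-e^{-\sigma}T_y(\phi(t))+\sigma b/2$. In shell $r$, these exceed the epochs of $x$ by at least
$$(\sigma/2-\varepsilon_1)u_r\ge d_r,$$
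provided that $C\sqrt{\varepsilon_1}\le\sigma\le1$.

By monotonicity and the previous paragraph, if $D^y\ge D^x+d_r$ on entering shell $r$, then $D^y\ge D^x+d_{r-1}$ on leaving it. By induction, $\min D^y\ge\min D^x>b$ at the end.

Removing the shift gives $W(v',e^{-\sigma}w')>(1-\sigma/2)b$. By homogeneity, $W(e^\sigma v',w')>e^\sigma(1-\sigma/2)b\ge b$. $\Box$

**Proof of Lemma 5.** We follow the method of [1]. The Shapley–Folkman lemma states that a sum of points from the convex hulls of sets in $\mathbb R^{d+1}$ can be rewritten as such a sum in which all but $d+1$ of the points lie in the sets themselves.

Introduce the means $\mathbb E(z_r,\chi_r)$ one at a time. After each is introduced, apply this lemma to the points that are not yet in their supports. Never move a point again once it is in its support. After stage $k$, the first $k$ points have the same sum as the first $k$ means, and at most $d+1$ of them can still move.

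At the end, replace each remaining point by a point of its support with least last coordinate. This does not increase the sum of the last coordinates. Among the first $k$ points, at most $d+1$ have moved since stage $k$, each within the convex hull of its support. This gives the stated bound. $\Box$
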